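\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\h}{\mathfrak{h}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]

\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]

\title[Aspherical orbit closures]{Aspherical orbit closures of
  translation surfaces from reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that two exceptional $GL_2^+(\R)$-orbit closures in genus
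four, the gothic locus and the locus of the $(1,1,1,7)$ quadrilateral,
are aspherical orbifolds, and we describe their fundamental
groups. The first is built from a configuration of twelve elliptic
curves in an Abelian surface, the second from the mirrors of the
Coxeter group $H_4$.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space of pairs $(X,\omega)$, where $\omega$ is a non-zero
holomorphic 1-form on a compact Riemann surface $X$ of genus $g$, is
divided into strata $\Hc(k_1,\dots,k_n)$ according to the orders of
the zeros of $\omega$. Kontsevich and Zorich~\cite{kz} conjectured
that each component of a stratum is an aspherical orbifold. This holds
for the hyperelliptic components and for several components in low
genus, where root systems are available. Looijenga and
Mondello~\cite{lm} related $\Hc^{odd}(4)$ and $\Hc(3,1)$ to $E_6$ and
$E_7$, and Giannini~\cite{giannini} related $\Hc^{even}(6)$ to $E_8$
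(see~\cite{chenyu} for a survey). The general conjecture was recently
disproved by Chen, Huang, Qiu and Yu~\cite{chqy}.

The group $GL_2^+(\R)$ acts on each stratum, and its orbit closures
are algebraic varieties that are linear in period
coordinates~\cite{emm},~\cite{filip}. Components of strata are the
basic examples. McMullen, Mukamel and Wright~\cite{mmw} found an
exceptional orbit closure of dimension four, the \emph{gothic locus}.
With Eskin~\cite{emmw}, they then showed that it belongs to a list of
six such loci, each generated by the unfoldings of the quadrilaterals
with given angles.

One would like to understand these loci as well as the strata of low
genus, and in particular to answer the following questions.
\begin{enumerate}[(i)]
\item Are they aspherical?
\item What are their fundamental groups?
\end{enumerate}
As far as we know, neither question has been answered for any of the
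six. In this note we treat two of them: the gothic locus $\Gc$, which
lies in $\Hc(2,2,2)$, and the locus $\Nc\subset\Hc(6)$ of the
quadrilaterals with angles $(1,1,1,7)\frac{\pi}{5}$. As usual, we
regard an orbit closure as an immersed orbifold, in other words we
pass to its normalization (see section~\ref{sec:basic}).

\begin{thm}\label{thm:aspherical}
  The orbifolds $\Gc$ and $\Nc$ are aspherical.
\end{thm}

This will follow from explicit models, which are given in
section~\ref{sec:statement}. Roughly speaking, the role of the root
systems $E_6$, $E_7$, $E_8$ is played by the non-crystallographic
system $H_4$ in the case of $\Nc$, and by an elliptic version of $G_2$
in the case of $\Gc$. The models also give the fundamental groups.

\begin{thm}\label{thm:h4}
  Let $\Ac$ be the Artin group of type $H_4$, and let $\Delta$ be its
  Garside element, which generates its center. Then $\pi_1^{orb}(\Nc)$
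  is obtained from $\Ac$ by adjoining a central seventh root of
  $\Delta$, and $\pi_1^{orb}(\P\Nc)=\Ac/\langle\Delta\rangle$.
\end{thm}

For the next statement, let $K$ be a subgroup of order 3 in an
elliptic curve $E$. Let $\Pi$ be the fundamental group of the space of
three-element subsets of $E\setminus K$ whose sum is zero.

\begin{thm}\label{thm:gothic}
  The group $\pi_1^{orb}(\Gc)$ has a torsion-free normal subgroup of
  index 54 which is a central extension by $\Z$ of a semi-direct
  product $\Pi\rtimes F_3$, where $F_3$ is free of rank three.
\end{thm}

Once the models are established, asphericity comes from known
methods. For $H_4$ it is a theorem of Deligne~\cite{deligne}. For the
configuration of elliptic curves we follow the approach of
Allcock~\cite{allcock}, with a curvature estimate due to Charney and
Davis~\cite{cd} and to Panov and Petrunin~\cite{pp}. The embedding of
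$H_4$ in $E_8$ is classical, and so is the appearance of the $H_4$
discriminant in the unfolding of the $E_8$ singularity
(see~\cite{shcherbak}). Our contribution is the identification of the
two orbit closures with these spaces.

The other four loci of~\cite{emmw} are not covered by our
arguments. We have not found comparable models for them, and we leave
questions (i) and (ii) open in those cases.

\section{Basic facts on orbit closures}\label{sec:basic}

All moduli spaces are considered as orbifolds, the isotropy group of a
point being the automorphism group of the corresponding object. We
write $[M/G]$ for the orbifold quotient of a manifold $M$ by a group
$G$, and $\mu_n$ for the group of $n$-th roots of unity. An orbifold
is \emph{aspherical} if its universal cover is a contractible
manifold. When $G$ is finite, $[M/G]$ is aspherical if and only if $M$
is.

Let $Z$ be the set of zeros of $\omega$. The class
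$[\omega]\in H^1(X,Z;\C)$ gives local coordinates on the stratum of
$(X,\omega)$, called period coordinates. In these coordinates
$GL_2^+(\R)$ acts on the coefficients $\C=\R^2$. Hence a closed
suborbifold that is locally given by linear equations with real
coefficients is invariant.

Conversely, an orbit closure is locally a finite union of such linear
subspaces~\cite{emm}. Its normalization separates the branches, and it
is a smooth orbifold. This is the orbifold whose topology we study. The
letter $\P$ denotes the quotient by the action of $\C^*$ that rescales
$\omega$.

\section{Two exceptional loci in genus four}\label{sec:loci}

\subsection{The gothic locus}

We take the following description from~\cite{mmw}.

\begin{dfn}
  A \emph{gothic triple} $(X,\omega,\pi)$ consists of a form
  $(X,\omega)\in\Hc(2,2,2)$ and a map $\pi:X\rightarrow B$ of degree 3
  to an elliptic curve with origin $O$, such that
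  \begin{itemize}
  \item $X$ has an involution $J$ with $J^*\omega=-\omega$ and with six
    fixed points, three of which are the zeros of $\omega$;
  \item $\pi\circ J=-\pi$, and $\pi$ maps the three zeros to $O$.
  \end{itemize}
  We denote by $\Gc$ the moduli space of gothic triples.
\end{dfn}

The involution $J$ is unique, because the stabilizer of a point in
${\rm Aut}(X)$ is cyclic. The gothic locus is the image of $\Gc$ in
$\Hc(2,2,2)$. We will check in Proposition~\ref{prop:normalization}
that $\Gc$ is its normalization, so the notation agrees with that of
the introduction.

\subsection{The $(1,1,1,7)$ locus}\label{sec:e8}

The quadrilaterals with angles $(1,1,1,7)\frac{\pi}{5}$ unfold to
multiples of the forms $dx/y^4$ on curves $y^5=p(x)$, where $p$ is a
cubic polynomial with simple roots. We denote by $\Nc$ the smallest
closed invariant subset of $\Hc(6)$ containing all forms of this
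type. The only result we need from~\cite{emmw} is that $\Nc$ is a
variety of dimension four. It will turn out to be smooth.

To describe the ambient stratum, consider the unfolding of the $E_8$
singularity,
$$
f_t=x^3+y^5+x(t_1y^3+t_4y^2+t_7y+t_{10})+t_6y^3+t_9y^2+t_{12}y+t_{15}.
$$
It is homogeneous of degree 15 if $x$, $y$, $t_k$ have weights $5$,
$3$, $k$. Let $U\subset\C^8$ be the set of $t$ such that the affine
curve $f_t=0$ is smooth. For $t\in U$, adding one point gives a compact
curve $X_t$ of genus four, and
$\omega_t=dx/(\partial f_t/\partial y)$ has a zero of order six at
that point. This family identifies $[U/\C^*]$ with the component
$\P\Hc^{even}(6)$, see~\cite{giannini}. Since $\omega_t$ has weight
$-7$, we get
\begin{equation}\label{eq:stratum}
  \Hc^{even}(6)=[U/\mu_7].
\end{equation}

We will also use the periods of the affine surfaces $z^2=f_t$,
$t\in U$. Their second cohomology is the root lattice $E_8$. Let $\h$
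be its complexification and $W(E_8)$ its Weyl group.

\begin{thm}[Looijenga~\cite{looijenga}]\label{thm:periods}
  The map that sends $t\in U$ to the class of $dx\wedge dy/z$ extends
  to an isomorphism $\C^8\rightarrow\h/W(E_8)$. It identifies $U$ with
  the quotient of the complement of the 120 mirrors, and $t_k$ with an
  invariant polynomial of degree $2k$.
\end{thm}

\section{The configuration of elliptic curves}\label{sec:config}

Let $E$ be an elliptic curve and $K\subset E$ a subgroup of order
3. The Abelian surface
$$
Q=\{(e_1,e_2,e_3)\in E^3:\ e_1+e_2+e_3=0\}
$$
contains the three elliptic curves $e_i=e_j$, and the nine elliptic
curves $e_k=\kappa$, $\kappa\in K$.

\begin{dfn}
  We denote by $Y=Y(E,K)$ the complement in $Q$ of these twelve curves.
\end{dfn}

We give $Q$ the flat metric induced by a product of three equal flat
metrics on $E$. Its universal cover is the plane $z_1+z_2+z_3=0$ in
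$\C^3$. The six lines $z_i=z_j$ and $z_k=0$ in that plane are the
complexified mirrors of the Weyl group of $G_2$. More generally, we
write $\Lc_m\subset\C^2$ for the union of the $m$ complexified mirrors
of the dihedral group of order $2m$.

\begin{prop}\label{prop:points}
  Near each of its points, the configuration is isometric to $\Lc_m$
  for some $m\in\{1,2,3,6\}$. Moreover $\chi(Y)=66$.
\end{prop}

\begin{proof}
  If two coordinates of a point of $Q$ lie in $K$, then so does the
  third, and the three are either equal or pairwise distinct. For
  $\kappa\in K$, the equation $2e=-\kappa$ has three solutions outside
  $K$. This gives the list of multiple points in Table~\ref{tab:points}.
  The corresponding directions form the root subsystems $G_2$, $A_2$,
  $A_2$ and $A_1\times A_1$. Since $Q$ and the twelve curves have Euler
  characteristic zero, $\chi(Y)$ is the sum of $m-1$ over the multiple
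  points, namely $15+12+12+27$.
\end{proof}

\begin{table}[htbp]
\begin{tabular}{|c|c|c|}
\hline
Points & Number & $m$\\
\hline
$e_1=e_2=e_3\in K$ & 3 & 6\\
$e_1=e_2=e_3\notin K$ & 6 & 3\\
$\{e_1,e_2,e_3\}=K$ & 6 & 3\\
$e_i=e_j\notin K$, $e_k\in K$ & 27 & 2\\
\hline
\end{tabular}
\medskip
\caption{The multiple points of the configuration.}\label{tab:points}
\end{table}

Let $Z_m$ be the metric completion of the universal cover of
$\C^2\setminus\Lc_m$, for the Euclidean path metric. It is a metric
cone. The following result goes back to~\cite{cd}, and it is proved
in~\cite{pp} for all finite subgroups of $U(2)$.

\begin{thm}\label{thm:cat0}
  The space $Z_m$ is ${\rm CAT}(0)$.
\end{thm}

The next statement is obtained by the method of~\cite{allcock}. We give
the argument, which is short in this setting.

\begin{prop}\label{prop:Y}
  The manifold $Y$ is aspherical.
\end{prop}

\begin{proof}
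  Let $\Lc\subset\C^2$ be the preimage of the configuration. It is a
  locally finite union of affine lines. Let $\widetilde Y$ be the
  universal cover of $\C^2\setminus\Lc$, and $\widehat Y$ its metric
  completion.

  Take $p\in\Lc$, let $\Lc_p\simeq\Lc_m$ be the union of the lines
  through $p$, and choose $r$ so that the ball $D$ of radius $3r$ about
  $p$ meets no other line. The composition
  $$
  \pi_1(D\setminus\Lc)\rightarrow\pi_1(\C^2\setminus\Lc)
  \rightarrow\pi_1(\C^2\setminus\Lc_p)
  $$
  is an isomorphism. So every component of the preimage of $D$ in
  $\widetilde Y$ is a universal cover of $D\setminus\Lc$.

  Consider two points of $\widetilde Y$ that project within distance
  $r$ of $p$. If they lie in the same component, their distance inside
  it is at most $2r$, as one sees by moving both radially towards
  $p$. A path between them that leaves the preimage of $D$ has length
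  at least $4r$. It follows that $\widehat Y$ has exactly one point
  above $p$ for each component, and that the open ball of radius $r$
  about this point is isometric to the ball about the vertex of $Z_m$.

  Such a ball is contractible. Its intersection with $\widetilde Y$ is
  contractible too, because $\C^2\setminus\Lc_m$ is a $\C^*$-bundle
  over a punctured sphere, hence aspherical. These balls, together with
  small Euclidean balls in $\widetilde Y$, form a basis of the topology
  of $\widehat Y$. A map that is a weak homotopy equivalence over every
  member of a basis is a weak homotopy equivalence~\cite{mccord}. This
  applies to the inclusion $\widetilde Y\subset\widehat Y$.

  In particular $\widehat Y$ is simply connected. It is a complete
  length space, and it is locally ${\rm CAT}(0)$ by
  Theorem~\ref{thm:cat0}. By the Cartan-Hadamard theorem
  (\cite{bh}, II.4.1) it is contractible, hence so is $\widetilde Y$.
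\end{proof}

\section{Statement of the main result}\label{sec:statement}

We now let the pair $(E,K)$ vary. For $a\in\C$, consider the plane
cubic
$$
E_a:\qquad \lambda_1+\lambda_2+\lambda_3=a\lambda_0,\qquad
\lambda_1\lambda_2\lambda_3=\lambda_0^3.
$$
It is smooth exactly when $a$ belongs to
$\Lambda=\{a\in\C:a^3\neq27\}$. The three points $T_k$ given by
$\lambda_0=\lambda_k=0$ are collinear flexes. Taking $T_1$ as the
origin, they form a subgroup $K_a$ of order 3, and three points of
$E_a$ have sum zero if and only if they are cut out by a line.

\begin{dfn}
  Let $\Cc$ be the space of pairs $(a,\Sigma)$, where $a\in\Lambda$ and
  $\Sigma$ is a three-element subset of $E_a\setminus K_a$ with sum
  zero.
\end{dfn}

A family of elliptic curves is locally trivial as a family of real Lie
groups. Hence $\Cc\rightarrow\Lambda$ is a fiber bundle. Its fiber is
the quotient of $Y$ by the free action of the symmetric group $S_3$.

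\begin{dfn}
  Let $W$ be the Coxeter group of type $H_4$, acting on its
  complexified reflection representation $V$. We denote by $V^\circ$
  the complement of its 60 mirrors.
\end{dfn}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item There is a principal $\C^*$-bundle $\Uc\rightarrow\Cc$ and an
  action of $S_3\times\mu_9$ on $\Uc$ such that
  $\Gc\simeq[\Uc/(S_3\times\mu_9)]$.
\item We have $\Nc\simeq[V^\circ/(W\times\mu_7)]$, where $\mu_7$ acts by
  scalars.
\end{enumerate}
\end{thm}

\section{Proof of the main result}

Part (1) is the combination of Propositions~\ref{prop:equations}
and~\ref{prop:lines}. Part (2) is the combination of
Propositions~\ref{prop:slice} and~\ref{prop:coxeter}. The theorems of
the introduction are deduced in section~\ref{sec:groups}.

\subsection{Equations for gothic forms}

For $(a,b,p_1,p_2,p_3)\in\C^5$ with $p_1+p_2+p_3=0$, we write
$$
A(x)=ax-b,\qquad P(x)=(x-p_1)(x-p_2)(x-p_3),\qquad C=A^3-27P.
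$$
Let $\Uc$ be the set of parameters such that $a\in\Lambda$ and the
cubic polynomials $P$ and $C$ both have simple roots. It is a Zariski
open subset of $\C^4$.

\begin{prop}\label{prop:equations}
  The formulas
  \begin{equation}\label{eq:gothic}
    B:\ w^2=4P(x),\qquad X:\ u^3-A(x)u=w,\qquad
    \omega_0=\frac{dx}{w\,(3u^2-A)}
  \end{equation}
  define a family of gothic triples over $\Uc$, which induces an
  isomorphism $[\Uc/(S_3\times\mu_9)]\simeq\Gc$.
\end{prop}

\begin{proof}
  Assume first only that $P$ has simple roots, so that $B$ is an
  elliptic curve with origin $O$ at infinity. The second equation
  defines a curve $X'$ in the total space of the line bundle
  $\mathcal{O}_B(O)$, with a map $\pi$ of degree 3 to $B$. We have
  $$
  \pi_*\mathcal{O}_{X'}=\mathcal{O}_B\oplus\mathcal{O}_B(-O)\oplus\mathcal{O}_B(-2O),
  $$
  so $X'$ is connected and has arithmetic genus four. The discriminant
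  of the equation is $4A^3-27w^2=4C$. Hence $\pi^{-1}(O)$ consists of
  three distinct points if and only if $C$ has degree 3, that is,
  $a\in\Lambda$.

  The affine part of $X'$ is the plane curve $(u^3-Au)^2=4P$. At a
  singular point we have
  $$
  w(3u^2-A)=0,\qquad auw+2P'=0.
  $$
  The case $w=0$ would give a multiple root of $P$. So $A=3u^2$,
  $w=-2u^3$, $P=u^6$ and $P'=au^4$, which gives $C=C'=0$. Conversely, a
  multiple root of $C$ gives a singular point by solving $3u^2=A$. Thus
  $X'$ is smooth and unramified over $O$ exactly when the parameters
  lie in $\Uc$.

  In that case $\omega_0$ has no zero or pole on the affine part, by
  adjunction, and it has a double zero at each point above $O$. The
  involution $J(x,w,u)=(x,-w,-u)$ changes the sign of $\omega_0$. It
  fixes the three points $u=w=0$, and the three points above $O$,
  because these are separated by the invariant function $ux/w$. So we
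  get a gothic triple.

  Now let $(X,\omega,\pi)$ be any gothic triple. The three zeros form
  the fiber $\pi^{-1}(O)$, so $\pi$ is unramified there. The curve $X/J$
  has genus one. Its holomorphic 1-form lifts to a form $\alpha$ on
  $X$, with simple zeros at the six fixed points. The function
  $u=\alpha/\omega$ is odd under $J$, and its polar divisor is
  $\pi^{-1}(O)$. These two properties determine it up to a scalar,
  since $u\omega$ must be an invariant holomorphic form.

  No function on $B$ has a single simple pole, so $u$ generates the
  cubic extension $\C(X)/\C(B)$. In its minimal polynomial
  $u^3+c_1u^2+c_2u+c_3$, the coefficient $c_k$ is regular away from
  $O$, has a pole of order at most $k$ there, and has parity
  $(-1)^k$. Therefore $c_1=0$, and $w=-c_3\neq0$ has a pole of order
  three. There is then a Weierstrass coordinate $x$, unique up to a
  cube root of unity, such that $w^2=4P(x)$ with $P$ monic and with
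  roots of sum zero. Finally $A=-c_2$ is a polynomial of degree at most
  one in $x$. We get a birational map $X\rightarrow X'$. Since $X$ has
  genus four, it is an isomorphism, so the parameters lie in $\Uc$.

  The choices we made are the order of the roots of $P$ and a
  substitution
  $$
  (u,w,x)\mapsto(\nu u,\nu^3w,\epsilon\nu^2x),\qquad
  \nu\in\C^*,\quad\epsilon\in\mu_3.
  $$
  This substitution multiplies $\omega_0$ by $\epsilon\nu^{-3}$. We can
  therefore arrange that $\omega=\omega_0$, and the remaining
  substitutions are those with $\nu\in\mu_9$, $\epsilon=\nu^3$. The
  construction can be carried out locally in any family, so
  $\Uc\rightarrow\Gc$ is a principal $(S_3\times\mu_9)$-bundle.
\end{proof}

\begin{prop}\label{prop:normalization}
  The orbifold $\Gc$ is the normalization of the gothic locus.
\end{prop}

\begin{proof}
  We have just seen that $\Gc$ is smooth and connected, of dimension
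  four. We must show that forgetting $\pi$ is finite and generically
  injective.

  Since $\pi$ has prime degree, it is determined by the elliptic curve
  $\pi^*B\subset{\rm Jac}(X)$. This curve has degree 3 for the theta
  polarization, so there are finitely many possibilities for it. Next,
  consider a family of gothic triples over a punctured curve, such that
  $(X,\omega)$ has a limit in $\Hc(2,2,2)$. Then $J$ extends. The curve
  $B$ has good reduction, being a quotient of ${\rm Jac}(X)$, and $\pi$
  extends by the N\'eron mapping property. The limit is again a gothic
  triple. So the map is proper, hence finite.

  The forms admitting an involution such as $J$ have local coordinates
  $[\omega]\in H^1(X,\C)^-$, where the sign refers to the
  six-dimensional anti-invariant part. The holomorphic form
  $\pi_*\omega$ vanishes at $O$, so it is zero. Hence $[\omega]$ is
  orthogonal to the rational plane $\pi^*H^1(B)\subset H^1(X)^-$. If
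  there are two different maps $\pi$, the two planes are independent,
  and $[\omega]$ lies in one of countably many subspaces of dimension
  two. This does not happen at a general point of $\Gc$.
\end{proof}

\subsection{Lines in the plane of a cubic}

To the parameters $(a,b,p_1,p_2,p_3)$ we associate the linear form
$$
\ell=p_1\lambda_1+p_2\lambda_2+p_3\lambda_3-b\lambda_0
$$
on the space $\lambda_1+\lambda_2+\lambda_3=a\lambda_0$. For fixed $a$,
every linear form on that space can be written in this way for a unique
$(b,p_1,p_2,p_3)$ with $p_1+p_2+p_3=0$.

\begin{prop}\label{prop:lines}
  Let $a\in\Lambda$. The parameters lie in $\Uc$ if and only if
  $\ell=0$ meets $E_a$ in three distinct points outside $K_a$.
  Consequently $\Uc$ is a principal $\C^*$-bundle over $\Cc$.
\end{prop}

\begin{proof}
  For $\{i,j,k\}=\{1,2,3\}$, the form $\ell$ vanishes at $T_k$ if and
  only if $p_i=p_j$. So we may assume that the $p_i$ are distinct, and
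  work in the chart $\lambda_0=1$. We have to show that the line is
  tangent to $E_a$ if and only if $C$ has a multiple root.

  A point $(\lambda_1,\lambda_2,\lambda_3)$ lies on both $E_a$ and the
  line exactly when the polynomials $l_i(x)=\lambda_i(x-p_i)$ satisfy
  $$
  l_1+l_2+l_3=A,\qquad l_1l_2l_3=P.
  $$
  It is a point of tangency exactly when there are $\beta,\gamma\in\C$
  with $1/\lambda_i=\gamma-\beta p_i$ for all $i$. Here $\beta\neq0$,
  since otherwise the $\lambda_i$ would be equal and $a^3=27$. So
  tangency means that the three $l_i$ take a common value $v\neq0$ at
  some point $x_0$. In that case
  $$
  A(x_0)=3v,\qquad P(x_0)=v^3,\qquad P'(x_0)=av^2,
  $$
  and $C(x_0)=C'(x_0)=0$.

  Conversely, let $x_0$ be a multiple root of $C$, and set
  $v=A(x_0)/3$. The last three equations hold, and $v\neq0$ because $P$
  has simple roots. Put $\lambda_i=v/(x_0-p_i)$. Then
  $\prod\lambda_i=1$ and $\sum\lambda_i=vP'(x_0)/P(x_0)=a$. Moreover
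  $\sum\lambda_i(x_0-p_i)=A(x_0)$, which gives $\sum p_i\lambda_i=b$. So
  this is a point of tangency.
\end{proof}

\subsection{A slice of the $E_8$ unfolding}

We turn to $\Nc$. Still writing $A=ax-b$, consider the polynomials
$$
g=x^3+cx+d+y^5+5Ay^3+5A^2y,
$$
where $a,b,c,d$ have weights $1,6,10,15$. The substitution
$x\mapsto x-\frac53a^2y$, followed by $y\mapsto y+\frac53a^3$,
preserves $dx\wedge dy$ and brings $g$ to the form $f_t$ of
section~\ref{sec:e8}. We have $t_1=5a$, and for $a=0$ we have
$(t_6,t_{10},t_{15})=(-5b,c,d)$. By homogeneity,
$$
t_6+5b\in\C[a],\qquad t_{10}-c\in\C[a,b],\qquad t_{15}-d\in\C[a,b,c].
$$
So $(a,b,c,d)\mapsto t$ is a closed embedding. We denote its image by
$L\subset\C^8$, and we set $L^\circ=L\cap U$.

For $t\in L^\circ$, let $M^1_t$ be the affine curve $g=0$, and $M^2_t$
the affine surface $g=z^2$. They carry the forms $\eta_1=\omega_t$ and
$\eta_2=dx\wedge dy/z$. For $n=1,2$, the groups $H^n(M^n_t,\Q)$ form a
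local system of rank eight on $L^\circ$. We write
$\zeta=e^{2\pi i/5}$ and $\tau=\zeta+\zeta^{-1}$. For $n=1$, the next
statement is the real multiplication of dihedral covers that is used
in~\cite{emmw}. The point is that it holds for the surfaces as well.

\begin{prop}\label{prop:T}
  For $n=1,2$, this local system has an endomorphism $T$ such that
  $T^2+T=1$ and $T[\eta_n]=\tau[\eta_n]$. The $\tau$-eigenspace of $T$
  has dimension four, and it is defined over $\Q(\sqrt5)$.
\end{prop}

\begin{proof}
  Introduce $s,s'$ with $s+s'=y$ and $ss'=-A$. This defines a double
  cover $\widetilde M^n_t$ of $M^n_t$, on which
  $$
  g=x^3+cx+d+s^5+s'^5.
  $$
  The maps $\iota(s,s')=(s',s)$ and
  $\rho(s,s')=(\zeta s,\zeta^{-1}s')$, which fix $x$ and $z$, generate a
  dihedral group of order 10 acting on the whole family of double
  covers. The invariants of this group in $\C[s,s']$ are generated by
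  $ss'$ and $s^5+s'^5$. So the quotient of $\widetilde M^n_t$ is
  $\C^n$, with coordinate $x$ if $n=1$, and coordinates $x,z$ if $n=2$.

  The rational cohomology of $M^n_t$ is the $\iota$-invariant part of
  that of $\widetilde M^n_t$, and it is preserved by
  $T=\rho^*+(\rho^{-1})^*$. Since the group acts on the family, $T$ is
  an endomorphism of the local system. The operator
  $T^2+T-1=\sum_{k=0}^4(\rho^k)^*$ maps $\iota$-invariant classes to
  classes invariant under the whole group. These vanish, because
  $H^n(\C^n)=0$.

  The functions $x$, $z$ and $g$ are invariant, and
  $\rho^*y+(\rho^{-1})^*y=\tau y$. Up to sign, $\eta_1$ is the
  Gelfand-Leray form $dx\wedge dy/dg$. So both $\eta_1$ and $\eta_2$ are
  eigenforms with eigenvalue $\tau$. This proves the second equation for
  general $t$, where $\widetilde M^n_t$ is smooth, and then for all $t$
  by continuity. Finally, $T$ is rational, so its two eigenspaces are
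  Galois conjugate and have the same dimension.
\end{proof}

\begin{prop}\label{prop:slice}
  Under the isomorphism~\eqref{eq:stratum}, we have
  $\Nc=[L^\circ/\mu_7]$.
\end{prop}

\begin{proof}
  The form $\omega_t$ has a single zero, so the period coordinates take
  values in $H^1(X_t,\C)=H^1(M^1_t,\C)$. By Proposition~\ref{prop:T},
  they map the four-dimensional manifold $L^\circ$ into a
  four-dimensional subspace defined over $\R$, hence locally onto an
  open subset of it. So the closed suborbifold $[L^\circ/\mu_7]$ is
  invariant under $GL_2^+(\R)$.

  For $a=b=0$ we get the curves $y^5=-(x^3+cx+d)$ with the forms
  $dx/5y^4$. Hence $[L^\circ/\mu_7]$ contains $\Nc$. It is irreducible
  and has the same dimension as $\Nc$, so they are equal.
\end{proof}

\subsection{The Coxeter group}

\begin{prop}\label{prop:coxeter}
  There is an isomorphism $V/W\simeq L$ that maps $V^\circ/W$ onto
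  $L^\circ$, and under which $a,b,c,d$ are invariants of degrees
  $2,12,20,30$.
\end{prop}

\begin{proof}
  Let $q:\h\rightarrow\C^8$ be the quotient map given by
  Theorem~\ref{thm:periods}. Over a small open subset of $L^\circ$,
  identify $H^2(M^2_t,\C)$ with $\h$. Let $\h=V_1\oplus V_2$ be the
  decomposition into eigenspaces of $T$, where $V_1$ corresponds to
  $\tau$. The set $q(V_1)$ is closed and irreducible of dimension four.
  By Proposition~\ref{prop:T} it contains an open subset of $L$, so
  $q(V_1)=L$. In particular $V_1$ lies in no mirror of $W(E_8)$.

  Let $W_1$ be the stabilizer of $V_1$ in $W(E_8)$. It acts faithfully
  on $V_1$, since $V_1$ contains regular vectors. If $v\in V_1$ lies in
  none of the proper subspaces $V_1\cap\sigma V_1$,
  $\sigma\notin W_1$, then its fiber under $q|_{V_1}$ is its
  $W_1$-orbit. So $V_1/W_1\rightarrow L$ is finite and birational. Since
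  $L$ is smooth, it is an isomorphism.

  Thus the invariants of $W_1$ form a polynomial ring, with generators
  of degrees $2,12,20,30$. By the theorem of Shephard and
  Todd~\cite{st}, $W_1$ is generated by reflections. It is a real group,
  because $V_1$ is defined over $\R$. The only real reflection group
  with these degrees is $H_4$, so we may identify $(V_1,W_1)$ with
  $(V,W)$.

  It remains to compare the mirrors. Let $r$ be one of the 60
  reflections of $W$. As an element of $W(E_8)$ it is rational, so it
  also acts as a reflection on the Galois conjugate space $V_2$. Its
  fixed space in $\h$ therefore has codimension two. The stabilizer in
  $W(E_8)$ of a general point of the mirror of $r$ in $V$ is generated
  by reflections, and it contains $r$. So at least two mirrors of
  $W(E_8)$ intersect $V$ in the mirror of $r$. This accounts for all
  120 of them, hence $V\cap q^{-1}(U)=V^\circ$.
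\end{proof}

A scalar $\theta$ acting on $V$ induces the weighted action of
$\theta^2$ on $L$. Squaring is an automorphism of $\mu_7$, so this
completes the proof of Theorem~\ref{thm:main}.

\subsection{Identifying the groups}\label{sec:groups}

\begin{proof}[Proof of Theorems~\ref{thm:aspherical}, \ref{thm:h4} and~\ref{thm:gothic}]
  The base of the bundle $\Cc\rightarrow\Lambda$ is a plane with three
  punctures. Its fiber $Y/S_3$ has fundamental group $\Pi$, and it is
  aspherical by Proposition~\ref{prop:Y}. Hence $\Cc$ is aspherical,
  with fundamental group $\Pi\rtimes F_3$. The principal $\C^*$-bundle
  $\Uc$ is then aspherical too, and $\pi_1(\Uc)$ is a central extension
  of $\pi_1(\Cc)$ by $\Z$. This group is torsion-free, being the
  fundamental group of an aspherical manifold. Since
  $\Uc\rightarrow\Gc$ is a Galois cover of degree 54, we get the
  statements about $\Gc$.

  The manifold $V^\circ/W$ has fundamental group
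  $\Ac$~\cite{brieskorn}, and it is aspherical~\cite{deligne}. So $\Nc$
  is aspherical, and $\Ac$ is normal of index seven in
  $\pi_1^{orb}(\Nc)$. The scalars in $W\times\mu_7$ form the group
  $\mu_{14}$. The path $e^{i\theta}v$, $0\leq\theta\leq\pi/7$, therefore
  defines an element $\xi$ of $\pi_1^{orb}(\Nc)$. It is central, because
  it is an orbit of a circle action, and it generates the quotient by
  $\Ac$. Its seventh power is the half-turn from $v$ to $-v$, which
  represents $\Delta$ (see~\cite{deligne}). This gives
  $$
  \pi_1^{orb}(\Nc)=(\Ac\times\langle\xi\rangle)/\langle\Delta\xi^{-7}\rangle.
  $$
  Passing to $\P\Nc$ amounts to killing $\xi$.
\end{proof}

\begin{rk}
  The models also give the orbifold Euler characteristics. We have
  $\chi(\Cc)=-2\cdot66/6=-22$. The orbifold $\P\Gc$ is the quotient of
  $\Cc$ by $S_3\times\mu_3\times\langle J\rangle$, where $J$ acts
  trivially, so $\chi^{orb}(\P\Gc)=-11/18$. The exponents of $H_4$ are
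  $1,11,19,29$, so
  $\chi^{orb}(\P\Nc)=-10\cdot18\cdot28/7200=-7/10$.
\end{rk}

\begin{rk}
  By Theorem~\ref{thm:main}, $\P\Nc$ is the complement of the
  discriminant in $\P(1,6,10,15)$. Giving the discriminant orbifold
  weight 2 produces a quotient of $\P^3$. Couwenberg, Heckman and
  Looijenga~\cite{chl} showed that weight 3 produces, after a birational
  modification, a compact quotient of the ball in $\C^3$. So $\P\Nc$ is
  also the complement of a totally geodesic divisor in a compact ball
  quotient, and its fundamental group maps onto a cocompact lattice in
  $PU(3,1)$.
\end{rk}

\end{document}
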